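\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{intuition}{Intuition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\epsilon}
\renewcommand{\t}{\theta}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Limit Beliefs and the Tightest Set in Singular Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
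\begin{document}
\maketitle

\begin{abstract}
\noindent A Bayesian agent holds a model in which many parameters fit her data best. \citet{jin} shows that her posterior concentrates on those with the smallest local learning coefficient, and leaves open which of them she keeps returning to. Under the same assumptions, we determine every limit point of her posterior, and hence the \textit{tightest set}, the smallest closed set on which it concentrates almost surely. With finitely many outcomes, membership is decided by whether $\E[T\log T]$ is infinite, where $T$ is an explicit function of one Gaussian draw. We also find the exact polynomial and logarithmic exponents of the posterior mass near each best-fitting parameter. The cluster set of the empirical process governs the logarithmic exponents, but it does not determine the tightest set, even under correct specification. When actions affect the data, a long-run action must be a best reply to every limit belief, which refines singular equilibrium.
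\end{abstract}

\section{Introduction}

\subsection{Motivation and Overview}

We ask what a Bayesian agent believes in the long run when her data do not identify her parameter. \citet{berk} confines her posterior to the set $\Theta^*$ of best-fitting parameters. For analytic models, Theorem 1 of \citet{jin} confines it further, almost surely and at a polynomial rate, to the subset $\Theta^{**}$ on which the local learning coefficient is smallest.

The set $\Theta^{**}$ can still be too large, because the agent may abandon part of it at a logarithmic rate. Jin therefore defines the \textit{tightest set} $\Theta^\dag$ and gives inner and outer bounds for it. He leaves its characterization open, and conjectures that it requires the cluster set in the compact law of the iterated logarithm. The difficulty is that $\Theta^\dag$ depends on rare dates. A parameter can have negligible weight at a typical date and still carry almost all of the posterior infinitely often.

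Our first main result, Theorem \ref{main}, solves this problem with no additional assumption. The limit points of the posterior form a deterministic set, and a belief belongs to it if and only if a series of Gaussian probabilities diverges for each of its neighborhoods. This characterizes $\Theta^\dag$ for general outcome spaces, with only a second moment on the log-likelihood ratio. For finite outcome spaces, the series reduces to a single finite-dimensional integral.

Our second main result, Theorem \ref{rates}, gives exact rates. The posterior mass near a best-fitting parameter is a power of $t$ times a fluctuating power of $\log t$, and we compute the extreme values of the second exponent from the cluster set. In this sense Jin's conjecture is right. The rates often identify $\Theta^\dag$ by an elementary maximization.

Correctly specified models lie exactly on the boundary that the rates do not resolve. Our third main result, Theorem \ref{correct}, gives a geometric criterion for them, which is decisive except at tangencies. At a tangency, the cluster set is not enough. Proposition \ref{counter} exhibits two models with the same learning coefficients, multiplicities, and cluster set, but different tightest sets.

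Finally, Theorem \ref{actions} applies these results to an agent whose actions affect her data. Appendix \ref{app:multi} extends the characterization to Jin's remaining setting, in which several distributions fit best.

\subsection{Related Literature}

\paragraph{Misspecified learning.} The closest paper is \citet{jin}, from which we take the model, the question, and the dynamic programming lemmas. His singular equilibrium refines the Berk-Nash equilibrium of \citet{ep}. \citet{fls} show that oscillation between best-fitting distributions restricts limit actions. We use the same idea for oscillation between parameters that induce a single distribution.

\paragraph{Singular learning theory.} The resolution of the likelihood into monomials is due to \citet{w09,w10}. The renormalized posterior of \citet{w18} describes the posterior in distribution, and involves only points of maximal multiplicity. Our almost sure approximation needs all multiplicities. Normalized scores for nonidentified models appear in \citet{dg} and \citet{ls}, and \citet{gvh} use them in a law of the iterated logarithm for the likelihood ratio.

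\paragraph{Integral tests.} Our series is modeled on the Kolmogorov-Erd\H{o}s test \citep{erdos}. Truncating the covariance to handle second moments goes back to \citet{feller}; see \citet{einmahl} for random vectors. The summability of the resulting normal approximation errors goes back to \citet{fkk}, and series descriptions of limit sets to \citet{kesten}. Our targets are not described by a single boundary, so we prove the test we need, using the hypercontractive inequality of \citet{nelson}.

\section{Model}

\subsection{Exogenous Learning}

The agent observes i.i.d. outcomes $y_1,y_2,\dots$ with law $P_*$ on a standard Borel space $Y$. Her model consists of densities $\{Q_\t\}_{\t\in\Theta}$ and a prior $\mu_0$, and $\mu_t$ is her posterior after $t$ observations. Let $\t_0$ minimize $D_{KL}(P_*\|Q_\t)$, which we take to be finite, and put
\[
f(y,\t):=\log\frac{Q_{\t_0}(y)}{Q_\t(y)},\qquad K(\t):=\E[f(y,\t)],\qquad\Theta^*:=\{\t\in\Theta:K(\t)=0\}.
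\]

\begin{assumption}\label{ass}
\text{}
\begin{enumerate}[(i)]
\item (Parameters): $\Theta$ is the closure of the interior of a compact set defined by finitely many inequalities $q_i\geq0$, with $q_i$ real analytic on a connected open subset of $\R^d$. On that subset, the prior density is a positive smooth function times a nonnegative real analytic one.
\item (Support and richness): Each $Q_\t$ is equivalent to $P_*$, and $\Theta^*$ is Lebesgue-null.
\item (Analyticity): Each $f(y,\cdot)$ extends holomorphically to a fixed bounded open set $\Omega\subseteq\mathbb{C}^d$ containing $\Theta$, where $|f(y,\cdot)|\leq M(y)$, with $M\geq1$ and $\E[M^2]<\infty$.
\item (Renormalizability): There is $C$ with $\E[f(y,\t)^2]\leq CK(\t)$ for all $\t\in\Theta$.
\end{enumerate}
\end{assumption}

We maintain Assumption \ref{ass} throughout. It follows from the hypotheses of Jin's Theorem 1, both for finite $Y$ and for general $Y$ (his Definition S.1). The proof of his Lemma S.1 supplies the version of $f$ in (iii), and his local form of (iv) implies ours by compactness.

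\subsection{Concentration Sets}

For $\t\in\Theta^*$ and every small ball $B$ around it,
\begin{equation}\label{eq:type}
\mu_0(B\cap\{K\leq\e\})\asymp\e^{\lambda(\t)}\left(\log\tfrac1\e\right)^{m(\t)-1}\quad\text{as }\e\downarrow0,
\end{equation}
where $\lambda(\t)$ is the \textit{local learning coefficient} and $m(\t)$ the \textit{multiplicity}. We call $(\lambda(\t),m(\t))$ the \textbf{type} of $\t$. A type $(\ell,j)$ is \textbf{heavier} than $(\ell',j')$ if $\ell<\ell'$, or if $\ell=\ell'$ and $j>j'$. Let $(\ul,\bar m)$ be the heaviest type. The \textit{concentration set} is $\Theta^{**}:=\{\lambda=\ul\}$, and the \textit{concurrence set} is $\Theta^{**}_m:=\{\lambda=\ul,\ m=\bar m\}$.

The \textit{tightest set} $\Theta^\dag$ is the smallest closed $F$ such that $\mu_t(U)\to1$ almost surely for each open $U\supseteq F$. Jin's Proposition S.3 states that
\begin{equation}\label{eq:jin}
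\Theta^{**}_m\subseteq\Theta^\dag\subseteq\Big\{\t\in\Theta^{**}:m(\t)+\limsup_{\t'\to\t,\ K(\t')>0}\frac{\operatorname{Var}f(y,\t')}{2K(\t')}\geq\bar m\Big\}.
\end{equation}

\begin{example}[Two tasks]\label{ex1}
A worker has ability $q$ and support $c$, with a uniform prior on $\Theta=[0,1]^2$. She believes that her total output has mean $qc$, and that support shifts it from a routine task to a demanding one:
\[
Q_{(q,c)}=N\big(qc\,(1-c,c),I_2\big),\qquad P_*=N(0,\sigma^2I_2).
\]
Here $K\asymp q^2c^2$, so $\Theta^{**}=\Theta^*=\{qc=0\}$ and $\ul=1/2$. The multiplicity is $2$ at the origin and $1$ elsewhere. For $\sigma\geq1$, the bounds \eqref{eq:jin} say only that $\Theta^\dag$ contains the origin and lies in Berk's set $\Theta^*$.
\end{example}

\section{Limit Beliefs and Exogenous Convergence}

\subsection{Scores and Layers}

The effect of the noise near a best-fitting parameter depends on the direction from which that parameter is approached. We therefore record the direction along with the parameter.

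\begin{defn}[Score space]
The \textbf{score} of $\t\in\Theta\setminus\Theta^*$ is $v_\t:=(K(\t)-f(\cdot,\t))/\sqrt{K(\t)}$. The \textbf{score space} $\PP$ is the closure of $\{(\t,v_\t)\}$ in $\Theta\times L^2(P_*)$. We write its points as $p=(\t_p,v_p)$ and say that $p$ lies over $\t_p$.
\end{defn}

We regard $\mu_0$ and $K$ as defined on $\PP$. With $\xi_t(p):=t^{-1/2}\sum_{i\leq t}v_p(y_i)$, the posterior is proportional to $\exp(-tK+\sqrt{tK}\,\xi_t)\mu_0$.

\begin{proposition}[Layers]\label{layers}
The space $\PP$ is compact. Every $p$ over $\Theta^*$ has a type $(\lambda(p),m(p))$, defined by \eqref{eq:type} for small neighborhoods of $p$, and the type of $\t$ is the heaviest type over $\t$. The sets $E_j:=\{p:\lambda(p)=\ul,\ m(p)\geq j\}$ are compact. On $\PP\setminus E_{j+1}$, the measures
\[
\e^{-\ul}\left(\log\tfrac1\e\right)^{1-j}\mu_0(\,\cdot\cap\{K\leq\e\})
\]
converge vaguely as $\e\downarrow0$ to a Radon measure $\omega_j$ with support $E_j\setminus E_{j+1}$.
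\end{proposition}
\begin{proof}
See Appendix \ref{app:layers}, where \eqref{eq:omega} gives $\omega_j$ explicitly.
\end{proof}

The measure $\omega_j$ may have infinite mass near $E_{j+1}$. Let $\omega_j^\circ$ be the finite measure obtained by deleting a small open neighborhood of $E_{j+1}$, and let $\omega^\circ_{\bar m}:=\omega_{\bar m}$.

\begin{defn}[Layered belief]
Let $S_\ell(a):=2\ell\int_0^\infty r^{2\ell-1}e^{-r^2+ra}dr$ and $S:=S_{\ul}$. For a continuous $x:\PP\to\R$ and $s\geq1$, the \textbf{layered belief} $N_s(x)\in\Delta(\Theta)$ is
\[
N_s(x)(B):=\frac{\sum_{j=1}^{\bar m}s^j\int\1\{\t_p\in B\}S(x(p))\,\omega^\circ_j(dp)}{\sum_{j=1}^{\bar m}s^j\int S(x(p))\,\omega^\circ_j(dp)}.
\]
Its limit as $s\to\infty$, which involves only $\omega_{\bar m}$, is $N_\infty(x)$.
\end{defn}

\begin{proposition}[Almost sure approximation]\label{normal}
If the deleted neighborhoods are small enough, then almost surely the bounded Lipschitz distance between $\mu_t$ and $N_{\log t}(\xi_t)$ is at most $(\log t)^{-1/2}$ for all large $t$.
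\end{proposition}
\begin{proof}
See Appendix \ref{app:evidence}.
\end{proof}

We fix such neighborhoods. Everything below holds for any smaller ones as well.

\subsection{The Tightest Set}

Let $G$ and $G_k$ be the continuous centered Gaussian processes on $\PP$ with covariances
\[
\E[G(p)G(p')]=\E[v_pv_{p'}],\qquad\E[G_k(p)G_k(p')]=\E\big[v_pv_{p'}\1\{M^2\leq e^k\}\big].
\]
For a set $O$ of beliefs, a ball $B$, and $\e>0$, define
\[
\II(O):=\sum_{k\geq2}(\log k)\,\P\big(N_k(G_k)\in O\big),\qquad T_{B,\e}:=\sup\{s\geq1:N_s(G)(B)>\e\},
\]
with $\sup\emptyset:=1$. Thus $T_{B,\e}$ is the last date, on a logarithmic scale, at which the agent would give $B$ weight above $\e$ if the noise were frozen at $G$. When $1<T_{B,\e}<\infty$, it is a root of a polynomial of degree at most $\bar m-1$.

\begin{theorem}[Limit beliefs and the tightest set]\label{main}
\text{}
\begin{enumerate}[(i)]
\item Almost surely, the set of weak limit points of $(\mu_t)$ is
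\[
\CC:=\{\nu\in\Delta(\Theta):\II(O)=\infty\text{ for every open }O\ni\nu\}.
\]
\item A parameter $\t$ belongs to $\Theta^\dag$ if and only if, for every open ball $B$ centered at $\t$, there is $\e>0$ with $\II(\{\nu:\nu(B)>\e\})=\infty$.
\item Suppose $Y$ is finite or, more generally, $\E[M^2\log M]<\infty$. Then $G_k$ can be replaced by $G$ in (i) and (ii), and $\t\in\Theta^\dag$ if and only if, for every open ball $B$ centered at $\t$, there is $\e>0$ with
\[
\E\big[T_{B,\e}\log T_{B,\e}\big]=\infty.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendices \ref{app:test} and \ref{app:main}.
\end{proof}

\begin{intuition}
In the time scale $s=\log t$, the noise $\xi_t$ is close to a stationary process with marginal law $G$. A lower layer competes with the top one only when the noise has size $\sqrt{\log s}$, and such an excursion lasts for a time of order $1/\log s$. The agent thus receives about $\log s$ independent trials per unit of time. The expected number of trials that favor $B$ behaves like $\E\int_1^{T}\log s\,ds$.
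\end{intuition}

\subsection{Exact Rates}

For $h$ in the unit ball of $L^2(P_*)$ and $p$ over $\Theta^*$, let
\[
\Phi_h(p):=m(p)+\tfrac12\langle h,v_p\rangle_+^2,\qquad\Phi^*_h:=\max_{p\in E_1}\Phi_h(p),
\]
where $a_+:=\max\{a,0\}$. For $\t\in\Theta^*$, let $\Phi_h(\t)$ be the maximum of $\Phi_h(p)$ among the points $p$ over $\t$ with $\lambda(p)=\lambda(\t)$. The \textbf{winners} in direction $h$ are $W(h):=\{\t\in\Theta^{**}:\Phi_h(\t)=\Phi_h^*\}$. We call $\t$ a \textbf{sole winner} if $W(h)=\{\t\}$ for some $h$.

\begin{theorem}[Exact rates]\label{rates}
\text{}
\begin{enumerate}[(i)]
\item Almost surely, for every $\t\in\Theta^*$,
\[
\lim_{r\downarrow0}\limsup_{t\to\infty}\frac{\log\big[t^{\lambda(\t)-\ul}\mu_t(B(\t,r))\big]}{\log\log t}=\max_{\|h\|\leq1}\big[\Phi_h(\t)-\Phi_h^*\big].
\]
The same holds with $\liminf$ and $\min$ in place of $\limsup$ and $\max$.
\item Every belief in $\CC$ is supported on some $W(h)$, and every $W(h)$ supports a belief in $\CC$. Moreover, $\Theta^\dag\subseteq\bigcup_{\|h\|\leq1}W(h)$, and $\Theta^\dag$ contains every sole winner.
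\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:rates}.
\end{proof}

Part (i) sharpens Jin's Theorem 1. The mass near $\t$ decays with polynomial exponent exactly $\lambda(\t)-\ul$, and the displayed quantities are the extreme exponents of the logarithmic correction.

\begin{example}[Computing the tightest set]\label{ex2}
In Example \ref{ex1}, the score is $\sqrt2\langle y,w(c)\rangle$, where $w(c)=(\cos\varphi_c,\sin\varphi_c)$ is the unit vector along $(1-c,c)$. It is continuous on $\Theta$, so $\PP$ is a copy of $\Theta$. It suffices to consider $h=\langle y,b\rangle/\sigma$ with $|b|\leq1$, for which $\Phi_h=m+\sigma^2\langle b,w(c)\rangle_+^2$.

A point $(q,0)$ with $q>0$ always loses to the origin. A point $(0,c)$ with $0<c<1$ can win only if $b$ is a positive multiple of $w(c)$, and matching the origin then requires $\sigma\sin\varphi_c\geq1$. The same inequality is necessary at $c=1$. If it is strict, then $b=w(c)$ makes $(0,c)$ a sole winner. Hence $\Theta^\dag=\{(0,0)\}$ for $\sigma<1$, while for $\sigma>1$,
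\[
\Theta^\dag=\{(0,0)\}\cup\Big\{(0,c):\frac{1}{1+\sqrt{\sigma^2-1}}\leq c\leq1\Big\}.
\]
Both inclusions in \eqref{eq:jin} are then strict. A worker who underestimates the noise usually believes that she has neither ability nor support. Infinitely often, however, she becomes nearly certain that she has full support and no ability.
\end{example}

\subsection{Correct Specification}

Suppose that $Y$ is finite and $Q_{\t_0}=P_*$. Then $K=\E[f+e^{-f}-1]\sim\frac12\E[f^2]$ near $\Theta^*$, so $\|v_p\|^2=2$ for every $p$ over $\Theta^*$. The noise adds at most $1$ to $\Phi_h$, so a lower layer can tie with the top layer but cannot beat it. Let
\[
D:=\{p\in E_{\bar m-1}:\langle v_p,v_{p'}\rangle\leq0\text{ for all }p'\in E_{\bar m}\},
\]
a compact set disjoint from $E_{\bar m}$, and let $D'$ be the support of the restriction of $\omega_{\bar m-1}$ to $D$. Both are empty by convention if $\bar m=1$.

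\begin{theorem}[Correct specification]\label{correct}
If $Y$ is finite and the model is correctly specified, then
\[
\Theta^{**}_m\cup\{\t_p:p\in D'\}\subseteq\Theta^\dag\subseteq\Theta^{**}_m\cup\{\t_p:p\in D\}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:correct}.
\end{proof}

The set $D'$ contains every point of $D$ at which all the defining inequalities are strict. So the two sides agree unless the scores of layer $\bar m-1$ somewhere touch the polar cone of the top scores in a null set. At such a tangency the test in Theorem \ref{main} decides, and it can go either way.

\begin{proposition}[The cluster set does not determine the tightest set]\label{counter}
Let $\t=(q,c,b_1,b_2,b_3)\in[0,1]^5$ have a uniform prior, and let $\alpha:=1-c+b_1+b_2+b_3$. Let $P_*$ be either $N(0,I_2)$ or the uniform law on three equally spaced points of the circle of radius $\sqrt2$. For $i\in\{0,1\}$, let
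\[
Q^i_\t(y)\propto e^{\langle\eta_i(\t),y\rangle}P_*(y),\qquad\eta_i(\t):=qc(\alpha+q)^i\,(\alpha,c).
\]
The two models have the same $\Theta^*$, the same functions $\lambda$ and $m$, and the same process $\xi_t$ over $\Theta^*$. Yet $\Theta^\dag=\{q=c=0\}$ for $i=0$, and $\Theta^\dag=\{q=c=0\}\cup\{(0,1,0,0,0)\}$ for $i=1$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:correct}.
\end{proof}

\section{Endogenous Convergence}

We now adopt Jin's endogenous framework and its assumptions. Each period, the agent chooses an action $a$ from a finite set, draws an outcome from $P^a_*$, and updates using $\{Q^a_\t\}$. She maximizes expected discounted utility, and $BR(\nu)$ is the set of her myopic best replies to $\nu$. An action is a \textit{limit action} if, under some optimal policy, it is eventually played forever with positive probability. Jin's Theorem 3 shows that a limit action $a$ is a \textit{singular equilibrium}, that is, a best reply to some belief on $\Theta^{**}(a)$.

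Let $\CC(a)$ be the set in Theorem \ref{main} for the data generated by $a$. For a positive function $\phi$, let $\phi\cdot\nu$ be the belief proportional to $\phi\nu$.

\begin{theorem}[Limit actions]\label{actions}
\text{}
\begin{enumerate}[(i)]
\item If $a$ is a limit action, there is a positive smooth $\phi$ such that $a\in BR(\phi\cdot\nu)$ for every $\nu\in\CC(a)$. In particular, $a$ is a best reply to a belief with support $\Theta^{**}_m(a)$, and to the point mass at each sole winner under $a$.
\item Suppose the agent is myopic and, for some positive smooth $\phi$, $BR(\phi\cdot\nu)=\{a\}$ for every $\nu\in\CC(a)$. Then for each $\e>0$ there is a positive smooth $\phi'$ such that, from the prior $\phi'\cdot\mu_0$, she plays $a$ forever with probability at least $1-\e$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:actions}.
\end{proof}

For instance, suppose that staying in her job generates the data of Example \ref{ex1}, and that the worker strictly prefers to stay at $(0,0)$ and to quit at $(0,1)$. Staying is a singular equilibrium for every $\sigma$. For $\sigma<1$, it is a limit action of a myopic worker with a suitable prior. For $\sigma>1$, it is not a limit action for any discount factor or any positive smooth prior.

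\section{Concluding Remarks}

Long-run beliefs are selected at three scales. Learning coefficients act through powers of $t$. Multiplicities and the cluster set act through powers of $\log t$. The remaining ties depend on how the layer measures are spread over scores, which in Proposition \ref{counter} acts through powers of $\log\log t$. Theorem \ref{main} accounts for all three.

We have kept Jin's renormalizability condition. Without it the scores are unbounded, and our arguments do not apply. We also leave open the converse in Theorem \ref{actions} for patient agents, who may wish to experiment.

\appendix
\section{Proofs}

Constants $c,C>0$ may change from line to line. The norm $\|\chi\|_\Lip$ is the supremum of $|\chi|$ plus its Lipschitz constant, and $\bar\sigma^2:=\E[M^2]$.

\subsection{Proof of Proposition \ref{layers}}\label{app:layers}

We use resolution of singularities in the following form (\citealp{hironaka}; \citealp[Chapters 2 and 6]{w09}). There are $\e_0>0$ and finitely many \textit{charts} $g:[0,b]^d\to\Theta$, with $b\leq1$, whose images cover $\{K<\e_0\}$, such that:
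\begin{enumerate}[label=(R\arabic*)]
\item $g$ extends holomorphically, with values in $\Omega$, to a neighborhood of a closed polydisc of radius $b'>b$ centered at $0$;
\item $K(g(u))=u^{2\kappa}$ with $\kappa\in\mathbb{Z}^d_+\setminus\{0\}$;
\item on $\{K<\e_0\}$, $\mu_0$ is the sum over charts of the images of measures $\psi(u)u^\gamma du$, where $\gamma\in\mathbb{Z}_+^d$ and $\psi$ is smooth and positive on $[0,b)^d$.
\end{enumerate}
To obtain this form, make $K$, the $q_i$, the analytic factor of the prior, and the Jacobian simultaneously monomial up to units, and absorb the unit of $K$ into a coordinate. Cover the preimage of $\Theta^*$ by small open coordinate cubes, and take a partition of unity near it whose members are positive exactly on these cubes. Keep the orthants that map into $\Theta$, and substitute $u_i^2$ for $u_i$.

\begin{lemma}\label{hilbert}
There are a separable Hilbert space $\HH$, a mean-zero random vector $X(y)\in\HH$ with injective covariance and $\|X\|\leq M$, and vectors $z_p\in\HH$ with $v_p=\langle X,z_p\rangle$. The space $\PP$ is compact and is metrized by $|\t_p-\t_{p'}|+\|z_p-z_{p'}\|$. Each chart lifts to a Lipschitz map $\hat g:[0,b]^d\to\PP$.
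\end{lemma}
\begin{proof}
Regard the square-integrable holomorphic functions on $\Omega$ as a real Hilbert space. Put $X(y):=K-f(y,\cdot)$, scale the norm so that $\|X\|\leq M$, and let $\HH$ be the closed span of the support of $X$. The map $z\mapsto\langle X,z\rangle$ from $\HH$ to $L^2(P_*)$ is continuous and injective. For $\t\notin\Theta^*$, let $z_\t$ represent the functional $x\mapsto x(\t)/\sqrt{K(\t)}$.

By (R1) and Cauchy's estimate, $x(g(u))=\sum_\alpha\langle x,c_\alpha\rangle u^\alpha$ for $x\in\HH$, with $\|c_\alpha\|\leq Cb'^{-|\alpha|}$. By Assumption \ref{ass}(iv), $\sum_\alpha\langle X,c_\alpha\rangle u^\alpha$ has $L^2$ norm at most $Cu^\kappa$ on the cube. Letting $u_i\downarrow0$ shows that no power of $u_i$ below $\kappa_i$ occurs. Hence $c_\alpha=0$ unless $\alpha\geq\kappa$, and $z_{g(u)}=\sum_{\alpha\geq\kappa}c_\alpha u^{\alpha-\kappa}$ extends to a Lipschitz map on the cube.

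The closure of $\{(\t,z_\t)\}$ is the union of the lifted cubes and the graph over $\{K\geq\e_0\}$, so it is compact. The continuous injection above maps it homeomorphically onto $\PP$.
\end{proof}

From now on, $x(p):=\langle x,z_p\rangle$ for $x\in\HH$. Then $\xi_t=t^{-1/2}\sum_{i\leq t}X(y_i)$, and $G$ and $G_k$ are Gaussian vectors in $\HH$ with covariances $\E[X\otimes X]$ and $\E[X\otimes X;M^2\leq e^k]$.

In a chart, put $\ell_i:=(\gamma_i+1)/2\kappa_i\in(0,\infty]$. The type of a set $I$ of coordinates, and of the face $\{u_I=0\}$, consists of $\min_{i\in I}\ell_i$ and the number of minimizers. Assign to $p$ the heaviest type of a face whose image contains $p$, with $\lambda(p):=\infty$ if $\t_p\notin\Theta^*$. There are finitely many faces, so the set $U_{\ell,j}$ of points no heavier than $(\ell,j)$ is open.

\begin{lemma}[Volumes]\label{volume}
For $0<\ell<\infty$ and $j\geq1$, there is a Radon measure $\omega_{\ell,j}$ on $U_{\ell,j}$, whose support is the set of points of type $(\ell,j)$, with the following property. If $F\subseteq U_{\ell,j}$ is compact, $\chi$ vanishes off $F$, and $\e=e^{-a}$ is small, then
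\[
\Big|\int_{\{K\leq\e\}}\chi\,d\mu_0-\e^\ell a^{j-1}\int\chi\,d\omega_{\ell,j}\Big|\leq C_F\|\chi\|_\Lip\,\e^\ell a^{j-2}.
\]
\end{lemma}
\begin{proof}
Fix a chart and let $\phi:=(\chi\circ\hat g)\psi$. The compact set $\hat g^{-1}(F)$ misses every face heavier than $(\ell,j)$. So for small $\delta$, the set $I(u):=\{i:u_i\leq\delta\}$ is no heavier than $(\ell,j)$ for any $u\in\hat g^{-1}(F)$. Split the cube into boxes according to $I(u)$, and fix a box whose $I$ is no heavier than $(\ell,j)$. Let $J:=\{i\in I:\ell_i=\ell\}$ and $n:=|J|\leq j$, and let $w$ denote the coordinates outside $J$. Each of these exceeds $\delta$ or has $\ell_i>\ell$. Hence $\int w^{\gamma-2(\ell+c)\kappa}dw<\infty$ over the box for some $c>0$.

If $n=0$, the bound $\1\{w^{2\kappa}\leq\e\}\leq(\e/w^{2\kappa})^{\ell+c}$ shows that the box contributes $O(\e^{\ell+c})$. If $n\geq1$, substitute $u_i=\delta e^{-r_i/2\kappa_i}$ for $i\in J$ and integrate over $\sum_Jr_i$. For bounded $\phi_0$, the integral of $\phi_0(w)\1\{u^{2\kappa}\leq\e\}u^\gamma$ over the box equals
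\[
\frac{\e^\ell}{(n-1)!\prod_J2\kappa_i}\int\phi_0(w)w^{\gamma-2\ell\kappa}\int_0^\infty e^{-\ell r}(a-\Lambda(w)+r)_+^{n-1}\,dr\,dw,
\]
where $\Lambda(w):=-\log(w^{2\kappa}\prod_J\delta^{2\kappa_i})\geq0$ and $z_+^0:=\1\{z>0\}$. The inner integral is $a^{n-1}/\ell+O(a^{n-2}(1+\Lambda)^n)$, and $(1+\Lambda)^nw^{\gamma-2\ell\kappa}$ is integrable.

Take $\phi_0(w):=\phi(0_J,w)$. Then $|\phi-\phi_0|\leq\|\phi\|_\Lip\sum_Ju_i$. A factor $u_i$ raises $\ell_i$ and so lowers $n$ by one. By the same computation, this difference contributes $O(\|\chi\|_\Lip\e^\ell a^{j-2})$.

Only boxes with $n=j$ contribute to the leading term. For a given $J$, they cover the part of the face $\{u_J=0\}$ where $\phi\neq0$. This proves the estimate, with
\begin{equation}\label{eq:omega}
\int\chi\,d\omega_{\ell,j}:=\sum_g\sum_J\frac{1}{\ell(j-1)!\prod_J2\kappa_i}\int\chi(\hat g(0_J,w))\,\psi(0_J,w)\,w^{\gamma-2\ell\kappa}\,dw,
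\end{equation}
where $J$ ranges over the $j$-element subsets of $\{i:\ell_i=\ell\}$. The densities are positive almost everywhere on these faces, which identifies the support.
\end{proof}

Applying the lemma to Lipschitz bumps around $p$ shows that the assigned type of $p$ satisfies \eqref{eq:type}. Applying it to bumps around the compact set of points over $\t$ shows that $\t$ has the heaviest of their types. Proposition \ref{layers} follows with $\omega_j:=\omega_{\ul,j}$, since $U_{\ul,j}=\PP\setminus E_{j+1}$.

\subsection{Proof of Proposition \ref{normal}}\label{app:evidence}

The compact law of the iterated logarithm \citep[Chapter 8]{lt} applies to square-integrable centered vectors in a Hilbert space. It states that, almost surely, $\xi_t/\sqrt{2\log\log t}$ is relatively compact, with set of limit points
\[
\mathcal{K}:=\{x_h:=\E[hX]:\|h\|_{L^2(P_*)}\leq1\}.
\]
Note that $x_h(p)=\langle h,v_p\rangle$, and that $\|\xi_t\|\leq2\bar\sigma\sqrt{\log\log t}$ for all large $t$.

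We have $S_\ell(a)\asymp(1+a)^{2\ell-1}e^{a^2/4}$ for $a\geq0$ and $S_\ell(a)\asymp(1+|a|)^{-2\ell}$ for $a\leq0$. The derivative $S_\ell^{(i)}$ is a multiple of $S_{\ell+i/2}$. Hence
\begin{equation}\label{eq:S}
|\log S_\ell(a)-a_+^2/4|\leq C\log(2+|a|),\qquad0<S_\ell^{(i)}(a)\leq C_i(1+|a|)^iS_\ell(a).
\end{equation}
In this subsection $s:=\log t$, and estimates are uniform over $\|x\|\leq2\bar\sigma\sqrt{\log s}$. Put
\[
Z_t(\chi):=\int\chi\,e^{-tK+\sqrt{tK}x}\,d\mu_0,\qquad H(p):=e^{x(p)_+^2/4}.
\]
Then $S_\ell(x(p))=H(p)s^{o(1)}$, and $H(p)\leq s^{C\delta}H(p')$ if $p$ and $p'$ are within distance $\delta$.

\begin{lemma}[Evidence]\label{evidence}
For $F$ and $\chi$ as in Lemma \ref{volume},
\[
\Big|t^\ell s^{1-j}Z_t(\chi)-\int\chi\,S_\ell(x)\,d\omega_{\ell,j}\Big|\leq\|\chi\|_\Lip\,s^{-1+o(1)}\max_FH.
\]
\end{lemma}
\begin{proof}
Let $\chi_r:=\chi\,(2r-x)e^{-r^2+rx}$, so that $Z_t(\chi)=\int_0^\infty\int_{\{K\leq r^2/t\}}\chi_r\,d\mu_0\,dr$. With $A:=\max_Fx_+$,
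\[
\|\chi_r\|_\Lip\leq C\|\chi\|_\Lip(1+r)^2(1+\|x\|)^2e^{-r^2+rA}.
\]
For $t^{-1/4}\leq r\leq t^{1/4}$, apply Lemma \ref{volume} with $a=s-2\log r$. It shows that $t^\ell s^{1-j}$ times the inner integral is
\[
r^{2\ell}\int\chi_r\,d\omega_{\ell,j}+O\big(s^{-1}r^{2\ell}(1+|\log r|)\|\chi_r\|_\Lip\big).
\]
The error integrates to at most $\|\chi\|_\Lip s^{-1+o(1)}e^{A^2/4}$. The remaining values of $r$ contribute $O(t^{-c}\|\chi\|_\Lip)$ to both the normalized integral and its leading term. For large $r$ this follows from the Gaussian factor, and for small $r$ from $\mu_0(F\cap\{K\leq t^{-3/2}\})\leq Ct^{-3\ell/2}s^{j-1}$. Finally, integration by parts gives $\int_0^\infty r^{2\ell}\chi_r\,dr=\chi S_\ell(x)$.
\end{proof}

Choose $\delta_0$ so that $H$ changes by a factor of at most $s^{1/8}$ over distance $2\delta_0$. Suppose that each deleted neighborhood lies within distance $\delta_0$ of its set $E_{j+1}$. Cover $\PP$ by finitely many open balls of radius at most $\delta_0$, with centers $p_i$, whose closures contain no point heavier than the center. Let $\{\chi_i\}$ be a Lipschitz partition of unity, with $\chi_i$ positive exactly on the $i$th ball. Put $m_i:=m(p_i)$ and $\Gamma:=\max_{E_1}s^{m(p)}H(p)$. We compare three measures on $\PP$:
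\[
A_1:=t^{\ul}s\,Z_t(\cdot),\qquad A_2:=\sum_{i:\,p_i\in E_1}s^{m_i}\chi_iS(x)\,\omega_{m_i},\qquad A_3:=\sum_js^jS(x)\,\omega^\circ_j.
\]

A point $p$ attaining $\Gamma$ lies in a ball with $p_i\in E_1$ and $m_i\geq m(p)$, and $\int\chi_i\,d\omega_{m_i}>0$. So $A_2$ has mass at least $\Gamma s^{-1/8-o(1)}$.

Let $\|\phi\|_\Lip\leq1$. A ball with $p_i\notin E_1$ has $A_1$-mass $O(t^{-c})$, by Lemma \ref{evidence} with some $\ell>\ul$. Applying the lemma to $\phi\chi_i$ on the other balls gives $|A_1(\phi)-A_2(\phi)|\leq\Gamma s^{-7/8+o(1)}$.

The finite measures $\sum_{i:\,p_i\in E_1,\,m_i=j}\chi_i\omega_j$ and $\omega^\circ_j$ agree outside the $\delta_0$-neighborhood of $E_{j+1}$. Inside it, $s^jS(x(p))\leq\Gamma s^{-7/8+o(1)}$. Hence $|A_2(\phi)-A_3(\phi)|\leq\Gamma s^{-7/8+o(1)}$ as well.

After normalization, $A_1$ and $A_3$ are therefore within bounded Lipschitz distance $s^{-3/4+o(1)}$. Take $x=\xi_t$ and project to $\Theta$. \qed

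\subsection{An Integral Test}\label{app:test}

Let $L_k:=\log k$, and let $I_k$ be the set of integers in $[e^k,e^{k+1})$.

\begin{lemma}\label{test}
Let $F_k:\HH\to[0,1]$ be of class $C^3$. Suppose there are $c_0,C_0>0$ such that, for large $k$, $F_k$ vanishes unless $c_0\sqrt{L_k}\leq\|x\|\leq C_0\sqrt{L_k}$, and $\|D^qF_k\|\leq C_0L_k^{q/2}$ for $q=1,2,3$.
\begin{enumerate}[(a)]
\item If $\sum_kL_k\P(F_k(G_k)>0)<\infty$, then $\max_{t\in I_k}F_k(\xi_t)\to0$ almost surely.
\item If $\sum_kL_k\P(F_k(G_k)=1)=\infty$, then almost surely, for infinitely many $k$, some $\xi_t$ with $t\in I_k$ lies within distance $1/L_k$ of $\{F_k>0\}$.
\end{enumerate}
If $\E[M^2\log M]<\infty$, both statements also hold with $G$ in place of $G_k$.
\end{lemma}
\begin{proof}
Fix a large $k$ and write $L:=L_k$.

\textit{Step 1: Truncation.} Let $X_i':=X(y_i)\1\{M(y_i)^2\leq e^k\}$ and $\xi'_t:=t^{-1/2}\sum_{i\leq t}X'_i$. Put
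\[
\beta_k:=e^{k/2}\E[M;M^2>e^k]+e^{-k/2}\E[M^3;M^2\leq e^k].
\]
Summing geometric series gives $\sum_k\beta_k\leq C\bar\sigma^2$. Also $\beta_k\geq e^{-k/2}/2$ and $\|\E X_i'\|\leq e^{-k/2}\beta_k$. Outside an event of probability at most $e^2\beta_k$, we have $\xi'_t=\xi_t$ for all $t\leq e^{k+2}$.

Independent centered vectors $Z_i$ in a Hilbert space satisfy $\E\cosh\|\sum Z_i\|\leq\prod\E[e^{\|Z_i\|}-\|Z_i\|]$ \citep{ps}. Take $Z_i=e^{-k/2}(X'_i-\E X_i')$, which has norm at most $2$. Then $\E\exp(e^{-k/2}\|\sum_{i\leq n}X_i'\|)\leq C$ for $n\leq e^{k+2}$, and Doob's inequality gives
\begin{equation}\label{eq:max}
\P\Big(\max_{t\in I_k}\|\xi_t\|\geq z\Big)\leq e^2\beta_k+Ce^{-z}.
\end{equation}
Let $V_i$ be independent copies of $G_k$, and $\zeta_t:=t^{-1/2}\sum_{i\leq t}V_i$. Diagonalizing the covariance and using Jensen's inequality,
\begin{equation}\label{eq:gauss}
\E\exp\big(\|G_k\|^2/4\bar\sigma^2\big)\leq\sqrt2.
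\end{equation}

\textit{Step 2: Gaussian replacement.} For $n\leq L+1$ and dates $t_1,\dots,t_n\in[e^k,e^{k+2}]$, we claim that
\begin{equation}\label{eq:lind}
\Big|\E\prod_{a\leq n}\big(1-F_k(\xi'_{t_a})\big)-\E\prod_{a\leq n}\big(1-F_k(\zeta_{t_a})\big)\Big|\leq\frac{\beta_k}{L}.
\end{equation}
Following Lindeberg, replace $X_i'$ by $V_i$ one index at a time. As a function of the $i$th summand $w$, the product is $\Psi(w)=\prod_a(1-F_k(R_a+\1\{i\leq t_a\}w/\sqrt{t_a}))$. The $R_a$ are independent of $X_i'$ and $V_i$, and $\E e^{\|R_a\|}\leq C$ by Step 1. The derivatives of $\Psi$ vanish unless some argument of $F_k$ has norm at least $c_0\sqrt L$. Therefore, for $q=1,2,3$,
\[
\|D^q\Psi(w)\|\leq CL^5e^{-qk/2}e^{-c_0\sqrt L}\sum_a\exp\big(\|R_a\|+e^{-k/2}\|w\|\big).
\]
Expand $\Psi$ to second order at $0$. The quadratic terms for $X_i'$ and $V_i$ have equal expectations. Moreover, $e^{-k/2}\|\E X_i'\|$, $e^{-3k/2}\E\|X_i'\|^3$, and $e^{-3k/2}\E[\|V_i\|^3e^{\|V_i\|}]$ are each at most $Ce^{-k}\beta_k$. Summing over $i\leq e^{k+2}$ bounds the left side of \eqref{eq:lind} by $CL^6e^{-c_0\sqrt L}\beta_k$, which proves the claim.

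If the $V_i$ are instead copies of $G$, the quadratic terms differ by at most $\E\|D^2\Psi(0)\|\,\E[M^2;M^2>e^k]$. When $\E[M^2\log M]<\infty$, the last factor is summable in $k$. We add it to $\beta_k$, and the rest of the proof is unchanged.

\textit{Step 3: Proof of (a).} Fix $\eta>0$, and let $\tau$ be the first $t\in I_k$ with $F_k(\xi'_t)>2\eta$, or $\infty$ if there is none. Let $\delta\in(0,1)$ and $0\leq i\leq\delta e^k/L$. On $\{\tau<\infty\}$, the conditional expectation of $\|\xi'_{\tau+i}-\xi'_\tau\|$ given the history at $\tau$ is at most
\[
C_0\sqrt L\,\frac{i}{\tau}+e^{-k/2}\big(\bar\sigma\sqrt i+i\|\E X'_1\|\big)\leq C\sqrt{\delta/L}.
\]
For $\delta$ small, independently of $k$, the conditional expectation of $F_k(\xi'_{\tau+i})$ is thus at least $\eta$. Summing over $i$ and using \eqref{eq:lind} with $n=1$,
\[
\frac{\eta\delta e^k}{L}\P(\tau<\infty)\leq\sum_{e^k\leq t\leq e^{k+2}}\E F_k(\xi_t')\leq e^{k+2}\Big(\P(F_k(G_k)>0)+\frac{\beta_k}{L}\Big).
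\]
So $\P(\max_{I_k}F_k(\xi_t)>2\eta)$ is summable, and (a) follows from the Borel-Cantelli lemma.

\textit{Step 4: One block.} Let $A_k:=\{\max_{I_k}F_k(\xi_t)>0\}$ and $\pi_k:=\P(F_k(G_k)=1)$. By \eqref{eq:gauss}, $\pi_k\leq e^{-cL}$. Take $n:=\lceil L\rceil$ and $t_a:=\lceil e^{k+(a-1)/n}\rceil\in I_k$ for $1\leq a\leq n$. For $a<b$, we have $\zeta_{t_b}=\rho\zeta_{t_a}+\sqrt{1-\rho^2}\,\zeta'$, where $\zeta'$ is an independent copy of $\zeta_{t_a}$ and $\rho=\sqrt{t_a/t_b}\leq e^{-(b-a)/3n}$. By hypercontractivity \citep{nelson}, two such vectors both lie in a set of probability $\pi$ with probability at most $\pi^{2/(1+\rho)}$. Hence
\[
\P\big(F_k(\zeta_{t_a})=F_k(\zeta_{t_b})=1\big)\leq\pi_k\,e^{-cL(1-\rho)/(1+\rho)}\leq\pi_k\,e^{-c'(b-a)}.
\]
The number of $a$ with $F_k(\zeta_{t_a})=1$ has mean $n\pi_k$ and second moment at most $Cn\pi_k$. It is therefore positive with probability at least $cL\pi_k$. By \eqref{eq:lind} and Step 1, $\P(A_k)\geq cL\pi_k-C\beta_k$. Under the hypothesis of (b), $\sum_k\P(A_k)=\infty$.

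\textit{Step 5: Proof of (b).} We use a last-visit argument. Let $A_k^+$ be the event that some $\xi_t$ with $t\in I_k$ lies within $1/L_k$ of $\{F_k>0\}$. If (b) fails, the Hewitt-Savage law gives $\P(\bigcup_{l\geq k}A^+_l)\to0$.

On $A_k$, condition on the history at the first $\tau\in I_k$ with $F_k(\xi_\tau)>0$. Replace the first $\tau$ observations by fresh copies. The resulting process $\tilde\xi$ has, conditionally, the original law of $\xi$. With conditional probability $1-o(1)$, $\|\tilde\xi_\tau\|\leq\sqrt L$, and then
\[
\|\xi_t-\tilde\xi_t\|\leq C_1\sqrt L\,e^{-(l-k)/2}\qquad\text{for all }t\in I_l,\ l>k.
\]
Choose $k_0\geq1$ with $C_1e^{-k_0/2}\leq c_0/2$. For $k+k_0\leq l\leq k+L$, the event $A_l$ then forces $\max_{I_l}\|\tilde\xi_t\|\geq c_0\sqrt L/2$. By \eqref{eq:max}, the total probability of this is $o(1)$. For $l>k+L$, the displayed bound is at most $1/L_l$, so $A_l$ forces $A_l^+$ for $\tilde\xi$. This too has total probability $o(1)$.

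Hence $\P(A_k\setminus\bigcup_{l\geq k+k_0}A_l)\geq\P(A_k)/2$ for large $k$. Each history lies in at most $k_0$ of the events on the left. So $\sum_k\P(A_k)<\infty$, contradicting Step 4.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{app:main}

For $t\in I_k$, the beliefs $N_{\log t}(x)$ and $N_k(x)$ are within $C/k$ in total variation. By Proposition \ref{normal}, it suffices to find the limit points of $N_k(\xi_t)$, $t\in I_k$. From \eqref{eq:S} and the quotient rule, for $|\phi|\leq1$ and $q\leq3$,
\begin{equation}\label{eq:N}
\Big\|D^q_x\int\phi\,dN_k(x)\Big\|\leq C(1+\|x\|)^q,\qquad\|N_k(x)-N_\infty(x)\|_{TV}\leq\frac Cke^{C\|x\|^2}.
\end{equation}

(i) Let $\CC_0$ be the closure of $N_\infty(\HH)$, and let $O$ be an open neighborhood of $\nu\in\CC_0$. There is an open ball $U\subseteq\HH$ such that, for all large $k$, $N_k(U)$ lies in a fixed closed subset of $O$. The vector $G$ has full support, and both $G_k$ and $\xi_t$ converge to it in law. So $\II(O)=\infty$, and $\xi_t\in U$ infinitely often with positive probability, hence almost surely by the Hewitt-Savage law. Thus $\CC_0\subseteq\CC$, and $O$ almost surely contains a limit point.

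Now let $O$ be an open neighborhood of $\nu\notin\CC_0$. Choose $b:\Delta(\Theta)\to[0,1]$, a smooth function of finitely many integrals of continuous functions, that equals $1$ on an open set $O'\ni\nu$ and has closed support in $O\setminus\CC_0$. Choose a smooth $\vartheta:\R\to[0,1]$ equal to $1$ on $[0,16\bar\sigma^2]$ and to $0$ beyond $25\bar\sigma^2$. Put
\[
F_k(x):=b(N_k(x))\,\vartheta(\|x\|^2/L_k).
\]
By \eqref{eq:N}, these functions satisfy the hypotheses of Lemma \ref{test} for small $c_0$. The cutoff equals $1$ at $\xi_t$ for all large $t$, and $\sum_kL_k\P(\|G_k\|>4\bar\sigma\sqrt{L_k})<\infty$ by \eqref{eq:gauss}.

If $\II(O)<\infty$, Lemma \ref{test}(a) shows that $O'$ almost surely contains no limit point. If $\nu\in\CC$, then $\II(O')=\infty$, and Lemma \ref{test}(b) applies. By \eqref{eq:N}, a displacement of size $O(1/L_k)$ from $\{F_k>0\}$ changes $N_k$ by $O(L_k^{-1/2})$. So the support of $b$, and hence $O$, almost surely contains a limit point. Since $\Delta(\Theta)$ has a countable base and the set of limit points is closed, (i) follows.

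(ii) By (i) and the portmanteau theorem, $\Theta^\dag$ is the closure of the union of the supports of the beliefs in $\CC$. If $\t\in\Theta^\dag$ and $B\ni\t$ is open, some $\nu\in\CC$ has $\nu(B)>\e$ for some $\e>0$. The set $\{\nu':\nu'(B)>\e\}$ is an open neighborhood of $\nu$, so its series diverges. Conversely, if this series diverges, the compact set $\{\nu':\nu'(\bar B)\geq\e\}$ meets $\CC$, since otherwise finitely many open sets with finite $\II$ would cover it. So $\bar B$ meets $\Theta^\dag$. If this holds for every ball around $\t$, then $\t\in\Theta^\dag$.

(iii) By the last statement of Lemma \ref{test}, the proof above works with $G$. If $N_s(G)(B)>\e$, then $N_k(G)(B)>2^{-\bar m}\e$ for $s/2\leq k\leq s$. With $T:=T_{B,\e}$, we obtain
\begin{gather*}
\sum_kL_k\1\{N_k(G)(B)>\e\}\leq T\log T,\\
T\log T\leq C+C\sum_kL_k\1\{N_k(G)(B)>2^{-\bar m}\e\}.
\end{gather*}
Take expectations. \qed

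\subsection{Proof of Theorem \ref{rates}}\label{app:rates}

Fix a history on which the compact law of the iterated logarithm holds, and a sequence of dates along which $\xi_t/\sqrt{2\log\log t}\to x_h$. Let $p$ lie over $\Theta^*$. Let $\chi\geq0$ be Lipschitz, positive at $p$, and supported within a small distance $\delta$ of $p$. Lemma \ref{evidence} with $x=\xi_t$ gives, along these dates,
\[
Z_t(\chi)=t^{-\lambda(p)}(\log t)^{\Phi_h(p)-1+O(\delta)+o(1)}.
\]
Compact sets on which $K>0$ contribute exponentially little. A finite cover by such bumps gives $Z_t(1)=t^{-\ul}(\log t)^{\Phi_h^*-1+o(1)}$.

Take $r$ so small that $\lambda\geq\lambda(\t)$ over $\bar B(\t,r)$. Let $\Phi_h(\t;r)$ be the maximum of $\Phi_h(p)$ over the compact set where $\t_p\in\bar B(\t,r)$ and $\lambda(p)=\lambda(\t)$. A single bump gives the lower bound, and a finite cover the upper bound, in
\[
\Phi_h(\t)-\Phi_h^*-o(1)\leq\frac{\log\big[t^{\lambda(\t)-\ul}\mu_t(B(\t,r))\big]}{\log\log t}\leq\Phi_h(\t;r)-\Phi^*_h+o(1).
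\]
The multiplicity is upper semicontinuous on that compact set, so $\Phi_h(\t;r)\downarrow\Phi_h(\t)$ as $r\downarrow0$. These quantities are continuous in $x_h\in\mathcal{K}$, so the convergence is uniform by Dini's theorem. Every sequence of dates has a subsequence of the kind considered, and every $x_h$ arises from one. This proves (i).

The same bounds show that, along these dates, each $\t\notin W(h)$ has a neighborhood whose posterior mass tends to zero. With Theorem \ref{main}(i), this gives the first sentence of (ii) and the claim about sole winners. The set of pairs $(x_h,p)\in\mathcal{K}\times E_1$ with $\Phi_h(p)\geq\Phi_h^*$ is compact. So $\bigcup_hW(h)$ is closed and contains $\Theta^\dag$. \qed

\subsection{Proofs of Theorem \ref{correct} and Proposition \ref{counter}}\label{app:correct}

\begin{proof}[Proof of Theorem \ref{correct}]
We use only that $\E[M^2\log M]<\infty$ and $\|v_p\|^2=2$ on $E_1$. Suppose $p\in E_1\setminus E_{\bar m}$ attains $\Phi^*_h$. Then $\bar m\leq\Phi_h^*=\Phi_h(p)\leq m(p)+1\leq\bar m$. Equality forces $m(p)=\bar m-1$, $h=v_p/\sqrt2$, and $\langle h,v_{p'}\rangle\leq0$ on $E_{\bar m}$. So $p\in D$, and Theorem \ref{rates}(ii) gives the upper inclusion.

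The belief $N_\infty(0)\in\CC$ has support $\Theta^{**}_m$, so $\Theta^{**}_m\subseteq\Theta^\dag$. Let $B$ be a ball centered at $\t_p$ for some $p\in D'$. Let $\rho\neq0$ be the restriction of $\omega_{\bar m-1}$ to the points of $D$ over $B$. We may assume that the deleted neighborhood of $E_{\bar m}$ misses $D$. Put
\[
R:=\int S(G)\,d\rho,\qquad R_+:=\int S(G)\,d\omega_{\bar m},\qquad R_-:=\sum_{j<\bar m}\int S(G)\,d\omega^\circ_j.
\]
Then $N_s(G)(B)\geq R/(sR_++R_-)$. So for $\e<1$, we have $T_{B,\e/2}\geq R/R_+$ whenever $R\geq\e R_-$.

Choose $b$ with $\P(\max_{E_1}G\leq b)\geq1/2$, and let
\[
A_n:=\Big\{\max_{E_{\bar m}}G\leq b,\ \max_{E_1}G\leq b+2n\Big\}.
\]
For $p\in E_1$, the variable $e^{rG(p)-r^2}$ is a probability density, under which $G(p')$ is shifted by $r\langle v_p,v_{p'}\rangle\leq2r$. Hence $\E[e^{rG(p)-r^2};A_n]$ is at least $1/2$ if $p\in D$ and $r\leq n$. For every $p\in E_1$ it is at most $\P(G(p)+2r\leq b+2n)$. Integrating over $r$ and $p$,
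\[
\E[R;A_n]\geq cn^{2\ul},\qquad\E[R_-;A_n]\leq Cn^{2\ul}.
\]
For a small fixed $\e$, it follows that $\E[R;A_n\cap\{R\geq\e R_-\}]\geq cn^{2\ul}/2$ for all $n\geq1$. On $A_n$, $R_+$ is bounded independently of $n$. So $\E[T_{B,\e/2}]=\infty$, and Theorem \ref{main}(iii) gives the lower inclusion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Both laws $P_*$ have mean zero and identity covariance. So $K\sim|\eta_i|^2/2$ as $\eta_i\to0$, and $K-f=\langle\eta_i,y\rangle$. In both models $\Theta^*=\{qc=0\}$. The score extends continuously to $\Theta^*$ as $\sqrt2\langle y,w\rangle$, where $w=(w_1,w_2)$ is the unit vector along $(\alpha,c)$. Thus $\PP$ is a copy of $\Theta$, and on $\Theta^*$ we have $G=\sqrt2\langle Z,w\rangle$ with $Z\sim N(0,I_2)$.

Near $\{c=0\}$, $K\asymp q^2c^2$ in both models. For $c,\alpha>0$, the length of $\{q:K\leq\e\}$ is asymptotic to $\sqrt{2\e}/(c\alpha^i|(\alpha,c)|)$ and is bounded by a constant times this quantity. The function $1/\alpha$ is integrable. So in both models the type is $(1/2,2)$ on $\{q=c=0\}$ and $(1/2,1)$ on the rest of $\Theta^*$.

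On the top layer $w=(1,0)$, so $D$ is the single point $\t^\circ:=(0,1,0,0,0)$. By the proof of Theorem \ref{correct}, only the membership of $\t^\circ$ is in question. Let $B$ be a small ball around it. On $B\cap\Theta^*$, $\omega_1$ has density comparable to $\alpha^{-i}$ in the four coordinates $(c,b_1,b_2,b_3)$, and $w_1\asymp\alpha$. Hence
\[
\omega_1(B\cap\{w_1\leq\delta\})\asymp\delta^{4-i}\quad\text{as }\delta\downarrow0.
\]
Let $R:=\int_BS(G)\,d\omega_1$ and $R_+:=\int S(G)\,d\omega_2$, a multiple of $S(\sqrt2Z_1)$. Here
\[
S(\sqrt2z)=2^{-1/2}\int_0^\infty e^{rz-r^2/2}dr,\qquad1/S(\sqrt2z)\leq Ce^{-z}.
\]

Let $i=0$. For every $\e>0$, $T:=T_{B,\e}\leq\max\{1,R/(\e R_+)\}$, so $T\log T\leq C(1+|Z|^2)e^{-Z_1}R$. The factor $e^{r\langle Z,w\rangle-r^2/2}$ in $R$ shifts $Z$ by $rw$. Therefore
\[
\E[T\log T]\leq C\int_B\int_0^\infty(1+r^2)e^{-rw_1}\,dr\,d\omega_1\leq C\int_Bw_1^{-3}\,d\omega_1<\infty,
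\]
and $\t^\circ\notin\Theta^\dag$.

Let $i=1$, and suppose $|Z_1|\leq1$ and $Z_2=z$ is large. Then $R_+\asymp1$. Where $w_1\leq1/z$, we have $\langle Z,w\rangle\geq z-2/z$, so $R\geq Cz^{-3}e^{z^2/2}$ for some $C>0$. On $\Theta^*\setminus B$, $w_2$ is bounded away from $1$, so the rest of the first layer contributes $o(R)$. Hence $T:=T_{B,1/4}\geq R/R_+$, and $\E[T\log T]$ is at least a positive multiple of $\int^\infty z^{-1}dz=\infty$. So $\t^\circ\in\Theta^\dag$.
\end{proof}

\subsection{Proof of Theorem \ref{actions}}\label{app:actions}

(i) We use two facts from \citet[Lemmas A.2 and A.4]{jin}. The Bellman loss from choosing $a$ is weakly continuous in the belief, and it vanishes almost surely whenever an optimal policy plays $a$. If it vanishes at a belief supported on $\Theta^*(a)$, then $a$ is a myopic best reply to that belief.

Choose $n$ such that $a$ is played at all dates after $n$ with positive probability. Draw the outcomes of $a$ after date $n$ in advance, as an i.i.d. sequence, and let $\hat\mu_t$ be the posterior formed from $\mu_0$ and its first $t$ terms. On that event, $\mu_{n+t}=\phi\cdot\hat\mu_t$, where $\phi$ is the likelihood of the first $n$ observations. By Theorem \ref{main}, for almost every such history the limit points are exactly $\phi\cdot\CC(a)$. Fix one such history at which the Bellman loss of $a$ vanishes from date $n$ on. The two facts show that $a$ is a best reply to each limit point. The last claims follow because $\CC(a)$ contains $N_\infty(0)$ and the point mass at each sole winner.

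(ii) The set $U:=\{\nu:BR(\nu)=\{a\}\}$ is open. By Theorem \ref{main}, $\phi\cdot\hat\mu_t\in U$ for all large $t$, almost surely. So for some $n$, this holds for all $t\geq n$ with probability at least $1-\e$, and hence also conditionally on some history of length $n$. Take the value of $\phi\cdot\hat\mu_n$ at that history as the prior. \qed

\subsection{Multiple KL-Minimizing Distributions}\label{app:multi}

Section S.7 of \citet{jin} takes $Y$ finite and allows several best-fitting distributions $Q_1,\dots,Q_n$, with renormalizability near each. His Lemma S.6 splits a sublevel set of $K$ into disjoint neighborhoods $\Theta_i$ of the classes $\{\t\in\Theta^*:Q_\t=Q_i\}$. Up to a null set of parameters, the model restricted to $\Theta_i$ satisfies Assumption \ref{ass}.

For all classes at once, we may take $\HH$ to be the mean-zero subspace of $L^2(P_*)$, with $z_p=v_p$ and with $X(y)$ representing evaluation at $y$. Then $G$ is a standard normal vector. Put $\ell_{ij}:=\log(Q_i/Q_j)\in\HH$ and $\Delta_i(x):=\min_{j\neq i}\langle x,\ell_{ij}\rangle$.

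\begin{proposition}
A parameter $\t$ in class $i$ belongs to $\Theta^\dag$ if and only if, for every open ball $B$ centered at $\t$, there is $\e>0$ with $\E[T_{B,\e}\log T_{B,\e};\Delta_i(G)\geq0]=\infty$, where $T_{B,\e}$ is computed in the model restricted to $\Theta_i$.
\end{proposition}
\begin{proof}
Almost surely, $\mu_t(\bigcup_j\Theta_j)\to1$ by Berk's theorem, and by Lemma \ref{evidence}
\[
\log\frac{\mu_t(\Theta_i)}{\mu_t(\Theta_j)}=\sqrt t\,\langle\xi_t,\ell_{ij}\rangle+O(\log t).
\]
So $\mu_t(\Theta_i)\to1$ along dates $t\in I_k$ with $\sqrt{L_k}\Delta_i(\xi_t)\geq1$, and $\mu_t(\Theta_i)\to0$ along dates with $\sqrt{L_k}\Delta_i(\xi_t)\leq-1$. Proposition \ref{normal} describes the posterior conditional on $\Theta_i$. Let
\[
\Sigma(B,\e,a):=\sum_kL_k\,\P\big(N_k(G)(B)>\e,\ \sqrt{L_k}\,\Delta_i(G)\geq a\big).
\]
The vector $z:=Q_i/P_*-1$ has $\langle z,\ell_{ij}\rangle=D_{KL}(Q_i\|Q_j)>0$. On $\|x\|\leq4\bar\sigma\sqrt{L_k}$, translation by a fixed multiple of $z/\sqrt{L_k}$ changes the normal density and, by \eqref{eq:S}, $N_k(x)(B)$ by bounded factors. Hence the statement that $\Sigma(B,\e,a)=\infty$ for some $\e$ does not depend on $a$. For $a=0$, it is equivalent to the stated condition, as in Theorem \ref{main}(iii).

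If $\t$ lies in the concurrence set of its class, both sides of the equivalence hold. Indeed, $N_\infty(x)(B)$ is bounded below on a small ball around $z$, which $G$ charges and $\xi_t$ visits infinitely often.

Otherwise, let $\phi$ be a continuous bump around $\t$ whose support misses that concurrence set. Take $F_k(x)$ to be the product of the cutoff $\vartheta(\|x\|^2/L_k)$, a smooth step in $\int\phi\,dN_k(x)$ rising on $[\e/2,\e]$, and smooth steps in the quantities $\sqrt{L_k}\langle x,\ell_{ij}\rangle$. By \eqref{eq:N}, Lemma \ref{test} applies.

If $\Sigma(B,\e,-2)<\infty$ for some $B$ and all $\e$, take $\phi\leq\1_B$ and let the last steps rise on $[-2,-1]$. Part (a) gives $\int\phi\,d\mu_t\to0$, so $\t\notin\Theta^\dag$. If every small $B$ has $\Sigma(B,\e,3)=\infty$ for some $\e$, take $\phi\geq\1_B$ and let those steps rise on $[2,3]$. Part (b) gives $\limsup_t\int\phi\,d\mu_t>0$ for bumps of arbitrarily small support, so $\t\in\Theta^\dag$.
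\end{proof}

\begin{thebibliography}{99}
\bibitem[Berk(1966)]{berk} Berk, R. H. 1966. ``Limiting Behavior of Posterior Distributions When the Model Is Incorrect.'' \textit{Annals of Mathematical Statistics} 37: 51--58.
\bibitem[Dacunha-Castelle and Gassiat(1999)]{dg} Dacunha-Castelle, D., and E. Gassiat. 1999. ``Testing the Order of a Model Using Locally Conic Parametrization.'' \textit{Annals of Statistics} 27: 1178--1209.
\bibitem[Einmahl(2021)]{einmahl} Einmahl, U. 2021. ``Feller's Upper-Lower Class Test in Euclidean Space.'' arXiv:2107.13229.
\bibitem[Erd\H{o}s(1942)]{erdos} Erd\H{o}s, P. 1942. ``On the Law of the Iterated Logarithm.'' \textit{Annals of Mathematics} 43: 419--436.
\bibitem[Esponda and Pouzo(2016)]{ep} Esponda, I., and D. Pouzo. 2016. ``Berk-Nash Equilibrium: A Framework for Modeling Agents with Misspecified Models.'' \textit{Econometrica} 84: 1093--1130.
\bibitem[Feller(1946)]{feller} Feller, W. 1946. ``The Law of the Iterated Logarithm for Identically Distributed Random Variables.'' \textit{Annals of Mathematics} 47: 631--638.
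\bibitem[Friedman, Katz and Koopmans(1966)]{fkk} Friedman, N., M. Katz, and L. H. Koopmans. 1966. ``Convergence Rates for the Central Limit Theorem.'' \textit{Proceedings of the National Academy of Sciences} 56: 1062--1065.
\bibitem[Fudenberg, Lanzani and Strack(2021)]{fls} Fudenberg, D., G. Lanzani, and P. Strack. 2021. ``Limit Points of Endogenous Misspecified Learning.'' \textit{Econometrica} 89: 1065--1098.
\bibitem[Gassiat and van Handel(2013)]{gvh} Gassiat, E., and R. van Handel. 2013. ``Consistent Order Estimation and Minimal Penalties.'' \textit{IEEE Transactions on Information Theory} 59: 1115--1128.
\bibitem[Hironaka(1964)]{hironaka} Hironaka, H. 1964. ``Resolution of Singularities of an Algebraic Variety over a Field of Characteristic Zero.'' \textit{Annals of Mathematics} 79: 109--326.
\bibitem[Jin(2026)]{jin} Jin, D. J. 2026. ``Singular Equilibrium and Selection of Narratives.'' arXiv:2610.11615.
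\bibitem[Kesten(1970)]{kesten} Kesten, H. 1970. ``The Limit Points of a Normalized Random Walk.'' \textit{Annals of Mathematical Statistics} 41: 1173--1205.
\bibitem[Ledoux and Talagrand(1991)]{lt} Ledoux, M., and M. Talagrand. 1991. \textit{Probability in Banach Spaces}. Springer.
\bibitem[Liu and Shao(2003)]{ls} Liu, X., and Y. Shao. 2003. ``Asymptotics for Likelihood Ratio Tests under Loss of Identifiability.'' \textit{Annals of Statistics} 31: 807--832.
\bibitem[Nelson(1973)]{nelson} Nelson, E. 1973. ``The Free Markoff Field.'' \textit{Journal of Functional Analysis} 12: 211--227.
\bibitem[Pinelis and Sakhanenko(1986)]{ps} Pinelis, I. F., and A. I. Sakhanenko. 1986. ``Remarks on Inequalities for Large Deviation Probabilities.'' \textit{Theory of Probability and Its Applications} 30: 143--148.
\bibitem[Watanabe(2009)]{w09} Watanabe, S. 2009. \textit{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press.
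\bibitem[Watanabe(2010)]{w10} Watanabe, S. 2010. ``Asymptotic Learning Curve and Renormalizable Condition in Statistical Learning Theory.'' \textit{Journal of Physics: Conference Series} 233: 012014.
\bibitem[Watanabe(2018)]{w18} Watanabe, S. 2018. \textit{Mathematical Theory of Bayesian Statistics}. CRC Press.
\end{thebibliography}
\end{document}
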